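# On a $q$-analogue of Gasper's positivity theorem for Jacobi polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasper determined the Jacobi polynomials whose product formula has a positive kernel. For the little $q$-Jacobi polynomials such positivity seems to have been known only for $\beta=0$, where quantum groups apply. We prove it for every $q\in(0,1)$ and all real $\alpha\ge\beta\ge0$, and also for $\alpha\ge1$, $-1<\beta<0$. Outside the open square $0<\alpha<1$, $-1<\beta<0$, which we leave undecided, these conditions are also necessary if positivity is to hold for every $q$. The proof rests on an interchange of order and argument in a generating function, similar to one used by Koornwinder and Swarttouw for the $q$-Hankel transform. As a limit case we find all $q$ for which the $q$-Hankel convolution is positive for some negative order.

## 1. Introduction

Take the *Jacobi polynomials* on $[0,1]$, normalized at the origin:
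$$R_i(x):={}_2F_1(-i,i+\alpha+\beta+1;\alpha+1;x),\qquad \alpha,\beta>-1.\tag{1.1}$$
Much of the harmonic analysis of Jacobi series depends on a product formula
$$R_i(x)\,R_i(y)=\int_0^1R_i(z)\,d\mu_{x,y}(z),\qquad 0\le x,y\le1,\tag{1.2}$$
with positive measures $\mu_{x,y}$ not depending on $i$. Gasper [9], [10] proved that such measures exist if and only if
$$\alpha\ge\beta\quad\text{and}\quad\bigl(\beta\ge-\tfrac12\ \text{ or }\ \alpha+\beta\ge0\bigr).\tag{1.3}$$

Let $0<q<1$, $a=q^\alpha$ and $b=q^\beta$. A $q$-analogue of (1.1) is given by the *little $q$-Jacobi polynomials*
$$p_i(x)=p_i(x;a,b):={}_2\phi_1(q^{-i},abq^{i+1};aq;q,qx).\tag{1.4}$$
We use the notation of Gasper and Rahman [12], but abbreviate $(u;q)_k$ to $(u)_k$ and $(u)_k(v)_k$ to $(u,v)_k$. The orthogonality relations are (see Andrews and Askey [2])
$$\sum_{n=0}^\infty p_i(q^n)\,p_j(q^n)\,w_n=\frac{\delta_{ij}}{\omega_i},\tag{1.5}$$
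$$w_n:=\frac{(aq)_\infty}{(abq^2)_\infty}\,\frac{(bq)_n}{(q)_n}\,(aq)^n,\qquad
\omega_i:=\frac{(1-abq^{2i+1})\,(aq,abq)_i}{(1-abq)\,(q,bq)_i}\,(aq)^{-i}.$$
Bessel's inequality gives $\sum_i\omega_i\,p_i(q^l)^2\le1/w_l$. Since $\omega_i\to\infty$, it follows that $p_i(q^l)\to0$ as $i\to\infty$. So the symmetric kernel
$$K(l,m,n):=\sum_{i=0}^\infty\omega_i\,p_i(q^l)\,p_i(q^m)\,p_i(q^n),\qquad l,m,n=0,1,2,\dots,\tag{1.6}$$
converges absolutely, and also in $\ell^2(w)$ as a function of $n$. Hence
$$p_i(q^l)\,p_i(q^m)=\sum_{n=0}^\infty p_i(q^n)\,K(l,m,n)\,w_n.\tag{1.7}$$
By the Weierstrass theorem no other measure on $[0,1]$ represents these products. The $q$-analogue of Gasper's problem is therefore to decide when $K\ge0$.

Koornwinder [15] derived an addition formula for $\alpha=\beta=0$ from the quantum group $SU_q(2)$, and found that $K$ is then a square, up to a positive factor. Rahman [18] gave an analytic proof of that addition formula. The work of Floris [7] and of Floris and Koelink [8] on $q$-disk polynomials concerns the half-line $\beta=0$, $\alpha>0$, which belongs to the quantum unitary groups. See Koelink [14] for a survey. Fitouhi and Dhaouadi [6] proved positivity in the $q$-Bessel limit, where $\beta$ disappears, for $\alpha\ge0$. Nonnegative kernels for other families were studied by Gasper and Rahman [11] ($q$-Racah polynomials) and by Rahman [17] (continuous $q$-Jacobi polynomials). As far as we know, the problem for (1.6) with two free parameters has remained open, even on the diagonal $\alpha=\beta$.

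We will prove that $K\ge0$ for every $q\in(0,1)$ if
$$\alpha\ge\beta\ge0\qquad\text{or}\qquad\alpha\ge1,\quad-1<\beta<0.\tag{1.8}$$
We will also prove the converse for all $(\alpha,\beta)$ outside the open square
$$0<\alpha<1,\qquad-1<\beta<0.\tag{1.9}$$
In particular the answer is complete for $\beta\ge0$, for $\alpha\ge1$ and for $\alpha=\beta$. The classical wedge $\alpha\ge\beta\ge-\frac12$ becomes $\alpha\ge\beta\ge0$, and the bound $0$ is sharp. We do not determine the region of positivity inside (1.9).

The method has a parallel in Koornwinder and Swarttouw [16]. Their $q$-Bessel function has the generating function
$$\sum_{k=-\infty}^\infty t^k\,{}_1\phi_1(0;aq;q,q^{k+1})=\frac{(q,aq/t)_\infty}{(aq,t)_\infty},\qquad0<|t|<1.\tag{1.10}$$
They observed that $(w)_\infty\,{}_1\phi_1(0;w;q,z)$ is symmetric in $z,w$, so that $k$ in (1.10) may be regarded either as an argument or as an order. Consequently one bilinear sum can be read both as a Poisson kernel and as a Graf type sum [16, §4]. We will give a similar double reading to a terminating Poisson kernel. In the first reading its Taylor coefficients approximate $K$. In the second, a difference of two arguments has become an order, and the coefficients factorize.

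The Poisson kernel is computed in §2, and its second reading is given in §3. The two parts of (1.8) are treated in §4 and §5. In §6 we obtain an explicit series for $K$ and pass to the $q$-Hankel transform. The converse is proved in §7. The limit transitions are justified in Appendix A.

## 2. A generating function for the generalized translations

Unless stated otherwise, $0<a,b<q^{-1}$. Put $h_k(u):=(u)_k/(q)_k$ for $k\ge0$, and $h_k(u):=0$ for $k<0$. Note that $h_k(u)\ge0$ if $0\le u\le1$. The $q$-binomial theorem [12, (II.3)] reads
$$\sum_{k=0}^\infty h_k(u)\,z^k=\frac{(uz)_\infty}{(z)_\infty},\qquad|z|<1,\tag{2.1}$$
and it implies
$$\sum_{j}h_j(u)\,v^j\,h_{k-j}(v)=h_k(uv).\tag{2.2}$$
The following polynomial version of (1.10) is well known. We include the proof because we need it for unrestricted $b$.

**Proposition 2.1.** *For $0<a<q^{-1}$, $b\in\mathbb C$ and $0<|t|<1$,*
$$\sum_{l=0}^\infty h_l(bq)\,p_i(q^l;a,b)\,t^l=\frac{(bq)_i}{(aq)_i}\;t^i\,(aq/t)_i\;\frac{(bq^{i+1}t)_\infty}{(t)_\infty}.\tag{2.3}$$

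*Proof.* Insert (1.4) and sum over $l$ by (2.1). For generic $b$ the left-hand side becomes
$$\frac{(bqt)_\infty}{(t)_\infty}\;{}_3\phi_2(q^{-i},abq^{i+1},t;aq,bqt;q,q).$$
By the $q$-Saalschütz sum [12, (II.12)] the ${}_3\phi_2$ equals
$$\lambda_i(t):=t^i\,\frac{(bq,aq/t)_i}{(aq,bqt)_i}.\tag{2.4}$$
The remaining values of $b$ follow by continuity. ∎

We now approximate $K$ by finite sums. By (2.2) the weights
$$\rho_N(n):=\frac{h_n(bq)\,(aq)^n\,h_{N-n}(aq)}{h_N(abq^2)},\qquad n=0,1,\dots,N,$$
have sum $1$. Let $Q_0,\dots,Q_N$ be the orthonormal polynomials, with positive leading coefficients, for the masses $\rho_N(n)$ at the points $q^n$. These are $q$-Hahn polynomials, but their explicit form will not be needed. Define the *generalized translations*
$$T_l^N(m,n):=\rho_N(n)\sum_{i=0}^Np_i(q^l)\,Q_i(q^m)\,Q_i(q^n),\qquad0\le m,n\le N.\tag{2.5}$$
The matrix $T_l^N$ has eigenvectors $Q_i$ with eigenvalues $p_i(q^l)$. By Proposition A.1,
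$$\lim_{N\to\infty}T_l^N(m,n)=w_n\,K(l,m,n).\tag{2.6}$$

For fixed $m,n$, which we suppress in the notation, put
$$F_N^{a,b}(t):=\sum_{j=\max(m,n)}^Nt^{m+n-j}\,(aq)^j\,h_{N-j}(aq/t)\,h_{j-m}(t)\,h_{j-n}(t)\,(q)_j\,\frac{(btq^{j+1})_\infty}{(t)_\infty}.\tag{2.7}$$
This expression is symmetric in $m,n$, and it is zero if $N<\max(m,n)$.

**Proposition 2.2.** *For $0\le m,n\le N$ and $0<|t|<1$,*
$$\sum_{l=0}^\infty h_l(bq)\,T_l^N(m,n)\,t^l=\frac{h_n(bq)}{(aq)^m\,h_{N-m}(aq)}\;F_N^{a,b}(t).\tag{2.8}$$

*Proof.* We may assume that $0<t<1$. Introduce two matrices with indices in $\{0,\dots,N\}$:
$$U(m,j):=\frac{h_{j-m}(t)\,(aq/t)^{j-m}\,h_{N-j}(aq/t)}{h_{N-m}(aq)},\qquad
V(j,n):=\frac{h_n(bq)\,t^n\,h_{j-n}(t)}{h_j(bqt)}.$$
From (2.2) and the elementary identities
$$(q^{-k})_r\,h_k(u)=(-1)^r\,q^{r(r-1)/2-kr}\,(u)_r\,h_{k-r}(uq^r),\qquad(uq^k)_r\,h_k(u)=(u)_r\,h_k(uq^r)$$
we get
$$\sum_jU(m,j)\,(q^{j-N})_r=\frac{(aq/t)_r}{(aq)_r}\,(q^{m-N})_r,$$
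$$\sum_nV(j,n)\,(bq^{n+1})_r=\frac{(bq)_r}{(bqt)_r}\,(btq^{j+1})_r.$$
So, for $r\le N$, the matrix $UV$ preserves the polynomials of degree $\le r$ in $q^n$, and it multiplies the coefficient of degree $r$ by $\lambda_r(t)$. Direct substitution gives
$$\frac{(bqt)_\infty}{(t)_\infty}\,(UV)(m,n)=\frac{h_n(bq)}{(aq)^m\,h_{N-m}(aq)}\,F_N^{a,b}(t).\tag{2.9}$$
This shows that $\rho_N(m)\,(UV)(m,n)$ is symmetric in $m,n$. Thus $UV$ is self-adjoint with respect to $\rho_N$, and therefore $UV\,Q_i=\lambda_i(t)\,Q_i$. By (2.3), the matrices on the left-hand sides of (2.8) and (2.9) agree on every $Q_i$. ∎

In particular, $F_N^{a,b}$ has no pole at $t=0$. Write
$$F_N^{a,b}(t)=\sum_{l=0}^\infty f_N^{a,b}(l)\,t^l.$$
By (2.8), $T_l^N(m,n)$ is a positive multiple of $f_N^{a,b}(l)$.

**Remark 2.3.** Symmetric kernels composed of two fractional summations, like $UV$, go back to Cooper, Hoare and Rahman [5] and, in the $q$-case, to Al-Salam and Ismail [1]. They also occur as factorized $R$-matrices [3]. Carlen, Geronimo and Loss [4] used degree preserving self-adjoint operators in a proof of Gasper's theorem. In all these situations the positivity of the kernel itself is evident for suitable parameters. Here we need the positivity of its Taylor coefficients in $t$.

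## 3. Interchange of order and argument

In this section we take $a=1$ in (2.7). Let $m\le n\le N$, and put $d:=n-m$ and $\nu:=N-n$. So far $d$ has been a difference of two arguments. We now use it as the order of the polynomials
$$\pi_k(b):=p_\nu(q^k;q^d,bq^{m-\nu})={}_2\phi_1(q^{-\nu},bq^{n+1};q^{d+1};q,q^{k+1}).$$
Formula (2.3), with $t$ replaced by $tq^{d+r}$, gives
$$\sum_{k=0}^\infty h_k(bq^{m-\nu+1})\,\pi_k(b)\,(tq^{d+r})^k
=\frac{(bq^{m-\nu+1})_\nu}{(q^{d+1})_\nu}\,(tq^{d+r})^\nu\,(q^{1-r}/t)_\nu\,\frac{(btq^{n+r+1})_\infty}{(tq^{d+r})_\infty}.$$
Multiply this by $q^r\,(q^{-\nu},q^{n+1})_r/(q,q^{d+1})_r$ and sum over $r=0,\dots,\nu$. On the left a factor $\pi_k(1)$ appears. On the right we use
$$\frac{(q^{-\nu})_r}{(q)_r}\,q^{r\nu}\,(q^{1-r}/t)_\nu=(q)_\nu\,t^{-r}\,h_r(t)\,h_{\nu-r}(q/t),$$
$$\frac{(q^{n+1})_r}{(q^{d+1})_r\,(tq^{d+r})_\infty}=\frac{(q)_d\,(q)_{n+r}}{(q)_n}\,\frac{h_{d+r}(t)}{(t)_\infty}.$$
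Up to a factor independent of $r$, the $r$th term is then the term $j=n+r$ of (2.7). Hence
$$\sum_{k=0}^\infty h_k(bq^{m-\nu+1})\,\pi_k(1)\,\pi_k(b)\,(tq^d)^k
=\frac{(bq^{m-\nu+1},q)_\nu\,(q)_d}{(q^{d+1})_\nu\,(q)_n}\;q^{d\nu-n}\,t^{\nu-m}\,F_N^{1,b}(t).\tag{3.1}$$

Compare the coefficients of $t^k$ for $k=l-m+\nu$. If $k\ge0$ and $b$ is not an integer power of $q$, then
$$\frac{(bq^{m-\nu+1})_k}{(bq^{m-\nu+1})_\nu}=\frac{(bq)_l}{(bq)_m}.$$
The resulting formula for $f_N^{1,b}(l)$ extends to all $0<b<q^{-1}$ by continuity. With the notation
$$M_\nu(y):={}_2\phi_1(q^{-\nu},Ay;A;q,Eq^\nu),\qquad A:=q^{n-m+1},\quad E:=q^{l-m+1},\tag{3.2}$$
we have $\pi_k(b)=M_\nu(bq^m)$, and we arrive at:

**Proposition 3.1.** *Let $m\le n$ and $l,\nu\ge0$. If $l-m+\nu<0$ then $f_{n+\nu}^{1,b}(l)=0$. Otherwise*
$$f_{n+\nu}^{1,b}(l)=q^{n+(n-m)(l-m)}\,\frac{(bq)_l\,(q)_n}{(bq)_m\,(q)_{n-m}}\;\frac{(A)_\nu}{(q)_\nu\,(q)_{l-m+\nu}}\;M_\nu(q^m)\,M_\nu(bq^m).\tag{3.3}$$
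*In particular, $F_N^{1,1}$ has nonnegative Taylor coefficients for all $m,n,N$.*

**Remark 3.2.** For $b=1$ the squares in (3.3) are those which one expects from the matrix elements of $SU_q(2)$. In the limit $\nu\to\infty$ they give the kernel of [15].

## 4. A $q$-analogue of Gasper's theorem

Two relations between the functions (2.7) will carry positivity away from $\alpha=\beta=0$. The first one raises $\alpha$. By (2.2),
$$a^j\,h_{N-j}(aq/t)=\sum_{L=j}^N(a/c)^L\,h_{N-L}(a/c)\;c^j\,h_{L-j}(cq/t).$$
Substitution in (2.7) yields:

**Proposition 4.1.** *For $0<a,b,c<q^{-1}$,*
$$F_N^{a,b}(t)=\sum_{L=0}^N(a/c)^L\,h_{N-L}(a/c)\,F_L^{c,b}(t).\tag{4.1}$$

The second relation raises $\alpha$ and $\beta$ together. Its coefficients depend on $t$.

**Proposition 4.2.** *For $0<b<q^{-1}$,*
$$F_N^{b,b}(t)=\sum_{L=0}^Nb^L\,h_{N-L}(b)\,(bq^{L+2})_{N-L}\,\frac{(btq^{N+1})_\infty}{(tq^{L+1})_\infty}\;F_L^{1,1}(t).\tag{4.2}$$

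*Proof.* By analyticity we may assume that $-1<t<0$. Heine's transformation [12, (III.3)],
$${}_2\phi_1(u,v;c;q,z)=\frac{(uvz/c)_\infty}{(z)_\infty}\,{}_2\phi_1(c/u,c/v;c;q,uvz/c),$$
gives the following identity of power series in $z$:
$${}_2\phi_1\Bigl(\frac{bq}t,\frac{q^{-N}}{bt};\frac{q^{-N}}t;q,z\Bigr)
=\frac{(qz/t)_\infty}{(z)_\infty}\;{}_2\phi_1\Bigl(\frac{q^{-N}}{bq},b;\frac{q^{-N}}t;q,\frac{qz}t\Bigr).$$
Compare the coefficients of $z^{N-j}$ for $0\le j\le N$, and use
$$\frac{(q^{-N}/u)_k}{(q^{-N}/t)_k}=\Bigl(\frac tu\Bigr)^k\,\frac{(uq^{N-k+1})_k}{(tq^{N-k+1})_k}$$
with $u=bt$ on the left and $u=bq$ on the right. The result is
$$b^{j-N}\,h_{N-j}(bq/t)\,\frac{(btq^{j+1})_{N-j}}{(tq^{j+1})_{N-j}}
=\sum_{s=0}^{N-j}b^{-s}\,h_s(b)\,\frac{(bq^{N-s+2})_s}{(tq^{N-s+1})_s}\,h_{N-j-s}(q/t).$$
Put $L=N-s$ and multiply by $b^N(btq^{N+1})_\infty/(tq^{N+1})_\infty$:
$$b^j\,h_{N-j}(bq/t)\,\frac{(btq^{j+1})_\infty}{(tq^{j+1})_\infty}
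=\sum_{L=j}^Nb^L\,h_{N-L}(b)\,(bq^{L+2})_{N-L}\,\frac{(btq^{N+1})_\infty}{(tq^{L+1})_\infty}\,h_{L-j}(q/t).$$
Finally multiply by
$$t^{m+n-j}\,q^j\,h_{j-m}(t)\,h_{j-n}(t)\,(q)_j\,\frac{(tq^{j+1})_\infty}{(t)_\infty}$$
and sum over $j$. ∎

Suppose now that $b\le1$. By (2.1),
$$\frac{(btq^{N+1})_\infty}{(tq^{L+1})_\infty}=\sum_{k=0}^\infty h_k(bq^{N-L})\,q^{(L+1)k}\,t^k$$
has nonnegative coefficients for $L\le N$. The constant factors in (4.2) are nonnegative too. So Proposition 3.1 implies that $F_N^{b,b}$ has nonnegative Taylor coefficients. If moreover $a\le b$, then (4.1) with $c=b$ gives the same for $F_N^{a,b}$. In view of (2.8) and (2.6) we have proved:

**Proposition 4.3.** *Let $0<q<1$ and $\alpha\ge\beta\ge0$. Then all matrices $T_l^N$ have nonnegative entries, and $K(l,m,n)\ge0$ for all $l,m,n\ge0$.*

**Remark 4.4.** Whenever $K\ge0$, the usual consequences of (1.2) follow.

(a) The case $i=0$ of (1.7) shows that $n\mapsto K(l,m,n)\,w_n$ is a probability distribution. So $(\sup|p_i|)^2\le\sup|p_i|$ on $X:=\{0\}\cup\{1,q,q^2,\dots\}$, that is, $|p_i|\le1$ on $X$.

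(b) The convolution $(f*g)(l):=\sum_{m,n}K(l,m,n)\,f(m)\,g(n)\,w_m\,w_n$ preserves positivity and satisfies $\|f*g\|_1\le\|f\|_1\,\|g\|_1$ in $\ell^1(w)$.

(c) The map $p_i\mapsto c_i\,p_i$ extends to a positive operator on $C(X)$ if and only if $c_i=\int p_i\,d\sigma$ for a finite positive measure $\sigma$ on $X$. Indeed, such an operator gives $\sigma$ by evaluation at $0$. Conversely, by (1.7) the maps $p_i\mapsto p_i(x)\,p_i$ $(x\in X)$ extend to positive contractions, which can be integrated against $\sigma$.

## 5. Negative values of $\beta$

For $b>1$ the coefficients in (4.2) are no longer nonnegative. We use instead that the $M_\nu$ are orthogonal polynomials in $y$. They are $q$-Meixner polynomials, and measures of the following kind were studied by Groenevelt and Koelink [13]. We give a direct proof.

Let $0<A,E<1$ and $S:=\{q^j\mid j\ge0\}\cup\{-q^j\mid j\in\mathbb Z\}$. For a polynomial $f$ put
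$$\Lambda(f):=\sum_{y\in S}f(y)\,|y|\,W(y),\qquad W(y):=\frac{(qy)_\infty}{(Ay,Ey)_\infty}.$$
The weights are positive. The sum converges because $W(y/q)/W(y)\to0$ as $y\to-\infty$.

**Proposition 5.1.** *The polynomials (3.2) satisfy*
$$\Lambda(M_\mu M_\nu)=\Lambda(1)\,\frac{(q,E)_\nu}{q^\nu\,(A)_\nu}\,\delta_{\mu\nu}.\tag{5.1}$$

*Proof.* Write $I(A,E):=\Lambda(1)$ and $G(y):=(1-y)\,W(y)$. Then
$$G(y)-G(qy)=y\,W(y)\,\bigl(E(1-Ay)-(1-A)\bigr).$$
Multiply by the sign of $y$ and sum over $S$. The left-hand side telescopes to $0$, since $G$ vanishes at $1$ and at $-\infty$. Hence $I(Aq,E)=(1-A)\,E^{-1}\,I(A,E)$. By iteration and by the symmetry in $A,E$,
$$\Lambda\bigl((Ay)_r\,(Ey)_s\bigr)=I(Aq^r,Eq^s)=\frac{(A)_r\,(E)_s}{E^r\,A^s\,q^{rs}}\,\Lambda(1).$$
Now (3.2) and the terminating case of (2.1) give
$$\Lambda\bigl(M_\nu(y)\,(Ey)_s\bigr)=\Lambda(1)\,A^{-s}\,(E)_s\,(q^{-s})_\nu,$$
which vanishes for $s<\nu$. The leading coefficient of $M_\nu$ is $A^\nu q^{\nu^2}(q^{-\nu})_\nu/(q,A)_\nu$ times that of $(Ey)_\nu$. So the case $s=\nu$ gives (5.1). ∎

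**Proposition 5.2.** *Let $0<q<1$, $\alpha\ge1$ and $-1<\beta<0$. Then $K(l,m,n)\ge0$ for all $l,m,n\ge0$.*

*Proof.* Since $K$ is symmetric, we may assume that $m\le l$ and $m\le n$. Then $0<A,E<1$. Let $N\ge n$. By (4.1) with $a=q$, $c=1$, and by (3.3), the number $f_N^{q,b}(l)$ is a positive multiple of $\kappa(bq^m)$, where
$$\kappa(y):=\sum_{\nu=0}^{N-n}\frac{q^\nu\,(A)_\nu}{(q,E)_\nu}\,M_\nu(q^m)\,M_\nu(y).$$
Clearly $\kappa(q^m)>0$. By (5.1), $\Lambda(\kappa f)=\Lambda(1)\,f(q^m)$ for all polynomials $f$ of degree $\le N-n$.

Suppose that $\kappa(y_0)=0$ with $q^m<y_0<q^{m-1}$. Write $\kappa(y)=(y-y_0)\,r(y)$ and take $f(y)=(y-q^m)\,r(y)$. Then
$$\Lambda\bigl((y-y_0)\,(y-q^m)\,r(y)^2\bigr)=0.$$
But $S$ is infinite and has no point strictly between $q^m$ and $y_0$, so the left-hand side is positive. This contradiction shows that $\kappa>0$ on $[q^m,q^{m-1})$, an interval which contains $bq^m$.

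Thus $f_N^{q,b}(l)\ge0$ for all $N$. By (4.1) with $c=q$, also $f_N^{a,b}(l)\ge0$ for $a\le q$. Now apply (2.8) and (2.6). ∎

## 6. Limit transitions

Let $m\le l$ and $m\le n$, and keep the notation (3.2). Put
$$g_\nu:=\frac{(A)_\nu}{(q,E)_\nu}\,M_\nu(q^m)\,M_\nu(bq^m),\qquad g_{-1}:=0.$$
By (2.2) we have $\sum_{J=L}^Na^J\,h_{N-J}(a)=a^L\,h_{N-L}(aq)$. Summation by parts therefore turns the case $c=1$ of (4.1) into
$$f_N^{a,b}(l)=\sum_{L=n}^Na^L\,h_{N-L}(aq)\,\bigl(f_L^{1,b}(l)-f_{L-1}^{1,b}(l)\bigr).$$
Together with (2.8) and (3.3) this gives
$$T_l^N(m,n)=C\sum_{\nu=0}^{N-n}\frac{h_{N-n-\nu}(aq)}{h_{N-m}(aq)}\,a^\nu\,(g_\nu-g_{\nu-1}),\qquad
C:=\frac{(aE)^{n-m}\,(q)_l\,(bq)_n}{(bq)_m\,(q)_{l-m}\,(q)_{n-m}}.$$
The quotient in the sum is uniformly bounded and tends to $1$ as $N\to\infty$. By Proposition A.2 we have $g_\nu-g_{\nu-1}=O(q^\nu)$, uniformly in $l,m,n$. Since $aq<1$, dominated convergence yields, for all $\alpha,\beta>-1$,
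$$w_n\,K(l,m,n)=C\sum_{\nu=0}^\infty a^\nu\,(g_\nu-g_{\nu-1}).\tag{6.1}$$

Next put $\varphi(k):={}_1\phi_1(0;aq;q,q^{k+1})$. The generalized translation for the $q$-Hankel transform of order $\alpha$ of [16] has the kernel
$$D(l,m,n):=\frac{(aq)_\infty^2}{(q)_\infty^2}\sum_{s=-\infty}^\infty(aq)^{n+s}\,\varphi(l+s)\,\varphi(m+s)\,\varphi(n+s),\qquad l,m,n\in\mathbb Z.$$
Its sign is symmetric in $l,m,n$. By Proposition A.3,
$$D(l,m,n)=\lim_{L\to\infty}w_{n+L}\,K(l+L,m+L,n+L).\tag{6.2}$$
A simultaneous shift of $l,m,n$ does not change $A$ and $E$. So (6.1) gives, again by dominated convergence and for $m\le l,n$,
$$D(l,m,n)=\frac{(aE)^{n-m}\,(q)_\infty}{(q)_{l-m}\,(q)_{n-m}}\sum_{\nu=0}^\infty a^\nu\,(\gamma_\nu-\gamma_{\nu-1}),\tag{6.3}$$
where $\gamma_{-1}:=0$ and
$$\gamma_\nu:=\frac{(A)_\nu}{(q,E)_\nu}\,M_\nu(0)^2=\gamma_\infty+O(q^\nu),\qquad
\gamma_\infty:=\frac{(A)_\infty}{(q,E)_\infty}\;{}_1\phi_1(0;A;q,E)^2.$$
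The sum in (6.3) equals $\gamma_\infty$ if $a=1$. It equals
$$(1-a)\sum_{\nu=0}^\infty a^\nu\,\gamma_\nu\tag{6.4}$$
if $a<1$ or $\gamma_\infty=0$. This recovers the result of [6] that $D\ge0$ for $\alpha\ge0$.

For negative order it was found in [6] that positivity depends on $q$. Let $Z$ be the set of $q\in(0,1)$ such that ${}_1\phi_1(0;q^{d+1};q,q^{e+1})=0$ for some integers $d,e\ge0$. Each of these functions of $q$ is analytic in the unit disk and equals $1$ at $q=0$. Hence $Z$ is countable.

**Proposition 6.1.** *If $q\in Z$, then $D$ takes a negative value for every $\alpha\in(-1,0)$. If $q\notin Z$, then $D\ge0$ for all $\alpha$ in a neighbourhood of $0$. The set $Z$ contains a point $q_0<\frac12$.*

*Proof.* If $q\in Z$, choose $l,m,n$ such that $\gamma_\infty=0$. Then (6.4) is negative for $a>1$, since $\gamma_0=1$ and $\gamma_\nu\ge0$.

Let $q\notin Z$. The function $\gamma_\infty$ is continuous in $(A,E)$ on the compact set $\{0,q,q^2,\dots\}^2$. It has no zero there, because ${}_1\phi_1(0;A;q,0)=1$ and ${}_1\phi_1(0;0;q,E)=(E)_\infty$. So it has a positive minimum. By Proposition A.2 the sum in (6.3) tends to $\gamma_\infty$ as $a\to1$, uniformly in $A,E$. This proves the second statement.

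For the last statement consider
$${}_1\phi_1(0;q;q,q)=\sum_{r=0}^\infty\frac{(-1)^r\,q^{r(r+1)/2}}{(q)_r^2}.$$
At $q=\frac12$ the terms decrease in absolute value from $r=1$ onwards, so the sum is less than $1-2+\frac89<0$. At $q=0$ it equals $1$. ∎

**Remark 6.2.** Choose $q_1<q_0<q_2$ outside $Z$. For negative $\alpha$ close to $0$ we have $D\ge0$ at $q_1$ and at $q_2$, but not at $q_0$. So for such $\alpha$ the values of $q$ with a positive $q$-Hankel convolution do not form an interval.

## 7. Necessity of the conditions

**Proposition 7.1.** *In each of the following cases there is a $q\in(0,1)$ for which $K$ takes a negative value:*

(i) $\alpha<\beta$;

(ii) $\alpha<0$;

(iii) $\alpha=0$ *and* $\beta<0$.

*Proof.* (i) We have $p_1(1)=-aq\,(1-bq)/(1-aq)$. This tends to $-(\beta+1)/(\alpha+1)<-1$ as $q\uparrow1$. Now use Remark 4.4(a).

(ii) Take $q=q_0$ and use Proposition 6.1 and (6.2).

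(iii) Take $l=m=n=1$, so that $A=E=q$. By (6.1) and Proposition A.2, $K(1,1,1)$ is a positive multiple of $M_\infty(q)\,M_\infty(bq)$, where $M_\infty:=\lim_{\nu\to\infty}M_\nu$. For $0<y<1$, Heine's transformation [12, (III.1)] gives
$$M_\nu(y)=\frac{(qy)_\infty}{(q^{\nu+1})_\infty}\;{}_2\phi_1(1/y,q^{\nu+1};q;q,qy).$$
Hence
$$M_\infty(y)=(qy)_\infty\sum_{s=0}^\infty\ \prod_{i=1}^s\frac{qy-q^i}{(1-q^i)^2}.\tag{7.1}$$
In particular $M_\infty(q)=(q^2)_\infty\,(1-2q)/(1-q)$, which is negative for $q>\frac12$. By continuity in $q$ it suffices to show that $M_\infty(bq)>0$ at $q=\frac12$.

For $q=\frac12$ and $y=bq$ write $qy=\frac14+u$, where $0<u<\frac14$. The factors in (7.1) with $i=1$ and $i=2$ are $-(1-4u)$ and $\frac{16}9u$. All further factors lie between $0$ and $\frac12$. So the sum exceeds
$$1-(1-4u)\bigl(1+\tfrac{32}9u\bigr)>16u^2>0.\qquad∎$$

Every pair $(\alpha,\beta)$ which satisfies neither (1.8) nor (1.9) falls under one of these three cases. Combining this with Propositions 4.3 and 5.2, we obtain our main result.

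**Theorem 7.2.** *Let $\alpha,\beta>-1$. If $\alpha\ge\beta\ge0$, or if $\alpha\ge1$ and $\beta<0$, then the product formula (1.7) for the little $q$-Jacobi polynomials $p_i(x;q^\alpha,q^\beta)$ has a nonnegative kernel for every $q\in(0,1)$. No other pair $(\alpha,\beta)$ outside the open square (1.9) has this property.*

**Remark 7.3.** By (6.1) the kernel is continuous in $\alpha,\beta$. So positivity also fails, for some $q$, at the points of (1.9) which are close enough to a given point $(0,\beta)$ with $-1<\beta<0$. The full region of positivity is therefore strictly smaller than the part $\alpha\ge0$ of Gasper's region (1.3).

## Appendix A. Justification of the limit transitions

**Proposition A.1.** *Formula (2.6) holds for all $\alpha,\beta>-1$.*

*Proof.* We have $\rho_N(n)\to w_n$, and $\rho_N(n)\le\text{const}\cdot(aq)^n$ uniformly in $N$. So the moments of $\rho_N$ tend to those of $w$. Hence $Q_i(x)\,Q_i(y)\to\omega_i\,p_i(x)\,p_i(y)$ for each $i$, and (2.5) converges termwise to $w_n$ times (1.6).

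Since $\sum_iQ_i(q^m)^2=1/\rho_N(m)$, the Cauchy–Schwarz inequality bounds the total contribution of the terms with $i>I$ by
$$\bigl(\rho_N(n)/\rho_N(m)\bigr)^{1/2}\,\sup_{i>I}|p_i(q^l)|.$$
This tends to $0$ as $I\to\infty$, uniformly in $N\ge\max(m,n)$. ∎

**Proposition A.2.** *Uniformly for $0\le A,E\le q$ and $0\le y\le q^{-1}$,*
$$M_\nu(y)={}_1\phi_1(Ay;A;q,E)+O(q^\nu),\qquad\frac{(A)_\nu}{(q,E)_\nu}=\frac{(A)_\infty}{(q,E)_\infty}+O(q^\nu).$$

*Proof.* The second estimate is clear. For the first we argue as in [16, Proposition A.1]. We have
$$M_\nu(y)=\sum_{r=0}^\infty\frac{(-1)^r\,q^{r(r-1)/2}\,(Ay)_r\,E^r}{(q,A)_r}\ \prod_{s=0}^{r-1}(1-q^{\nu-s}).$$
If $r\le\nu$, the product differs from $1$ by at most $q^{\nu-r+1}/(1-q)$. If $r>\nu$, it vanishes and the same bound holds. So the error is at most
$$\frac{q^{\nu+1}}{(1-q)\,(q)_\infty^2}\sum_{r=0}^\infty q^{r(r-1)/2}.\qquad∎$$

**Proposition A.3.** *The series defining $D$ converges absolutely, and (6.2) holds for all $\alpha,\beta>-1$.*

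*Proof.* In the series for $w_{n+L}\,K(l+L,m+L,n+L)$ put $i=L-s$, with $s\le L$. The sequences $\omega_i\,(aq)^i$ and $w_k\,(aq)^{-k}$ are positive and have positive limits, and
$$\omega_{L-s}\,w_{n+L}\longrightarrow(aq)^{n+s}\,(aq)_\infty^2/(q)_\infty^2.$$

Fix $J>0$. For $s\ge-J$ the series (1.4) for $p_{L-s}(q^{l+L})$ is majorized termwise by
$$(-abq)_\infty\sum_{r=0}^\infty\frac{q^{r(r-1)/2+(l-J+1)r}}{(q,aq)_r}.$$
So $p_{L-s}(q^{l+L})$ is bounded uniformly in $s$ and $L$, and it tends to $\varphi(l+s)$. The same holds with $m$ or $n$ in place of $l$. Hence dominated convergence applies to the terms with $s\ge-J$.

By the Cauchy–Schwarz and Bessel inequalities, the absolute values of the terms with $s<-J$ add up to at most
$$\Bigl(\frac{w_{n+L}}{w_{m+L}}\Bigr)^{1/2}\,\sup_{i>L+J}(\omega_i\,w_{l+L})^{-1/2}\le\text{const}\cdot(aq)^{J/2},$$
uniformly in $L$. By Fatou's lemma the corresponding part of the series for $D$ obeys the same bound. Now let $J\to\infty$. ∎
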